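# Optimal regularity at the fixed boundary in the thin one-phase problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimizers of the thin (or fractional) one-phase functional whose positivity set must stay inside a given domain, or must contain it.

For the classical one-phase problem, Chang-Lara and Savin showed that the free boundary leaves a fixed wall as a $C^{1,1/2}$ hypersurface. For the thin problem, to our knowledge, not even $C^1$ regularity was known at contact points.

We prove that the free boundary is $C^{1,1/2}$ near every contact point, for both constraints, in every dimension and for every order $s\in(0,1)$. We also show that the exponent $1/2$ cannot be improved.

## 1. Introduction

Let $n\ge2$, $s\in(0,1)$ and $a=1-2s$. We write $X=(x,y)\in\mathbb R^n\times\mathbb R_+$ and $x=(x',x_n)$. Balls of $\mathbb R^n$ are denoted by $B_\rho$, and upper half-balls of $\mathbb R^{n+1}$ by $B_\rho^+$. For $U\ge0$ with trace $u=U(\cdot,0)$, the thin one-phase functional is

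$$J(U)=\int_{B_1^+}y^a|\nabla U|^2+\Lambda\,\big|\{u>0\}\cap B_1\big|.\tag{1.1}$$

Through the extension of [CS07], it is the analogue for $(-\Delta)^s$ of the Alt–Caffarelli functional [AC81].

Caffarelli, Roquejoffre and Sire [CRS10] introduced (1.1) and proved that minimizers are $C^s$ and nondegenerate. Flat free boundaries are $C^{1,\gamma}$ by [DR12, DSS14], and the singular set has dimension at most $n-3$ by [DS15, EKPSS21].

In these results the set $\{u>0\}$ can move in both directions. Often it cannot: in shape optimization it is confined to a box, and in fracture it must contain the crack that is already there. For the Alt–Caffarelli functional, Chang-Lara and Savin [CLS19] proved that the free boundary is $C^{1,1/2}$ where it meets the wall of the box. The structure of the detachment set was then studied in [DSV21, FSV24], and related one-sided constraints in [FV24, FKP23]. We address the corresponding question for (1.1):

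*How regular is a thin free boundary where it meets a fixed one, and does the answer depend on $s$?*

### 1.1. The constrained problems

We fix $\Lambda=2^{1-2s}s^2\Gamma(s)\Gamma(1-s)$. With this normalization the half-space solution is

$$\mathcal U(x_n,y)=\Big(\tfrac12\big(\sqrt{x_n^2+y^2}+x_n\big)\Big)^s,\qquad \mathcal U(x_n,0)=(x_n)_+^s .$$

Let $D\subset\mathbb R^n$ be a $C^{1,\beta}$ domain, with $\beta\in(\frac12,1)$. By a *minimizer* we mean a solution of one of the following problems, among nonnegative functions in $H^1(B_1^+,y^a)$ with given values on the spherical part of $\partial B_1^+$.

- **(I)** Minimize $J$ subject to $u=0$ in $B_1\setminus D$.
- **(II)** Minimize $\int_{B_1^+}y^a|\nabla U|^2+\Lambda\,|(\{u>0\}\cup D)\cap B_1|$.

We set $\sigma=1$ in (I) and $\sigma=-1$ in (II), and we write $\Omega=\{u>0\}$. Inside $B_1$ we have $\Omega\subset D$ in (I), and $\Omega\supset D$ in (II) unless $U\equiv0$.

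A point of $\partial\Omega\cap B_1$ is a *contact point* if it lies on $\partial D$, and a *free point* otherwise. A *branch point* is a contact point that is a limit of free points.

### 1.2. Main results

**Theorem 1.1.** *Let $U$ be a minimizer of (I) or (II), and let $x_0$ be a contact point. Then $\Omega$ is a $C^{1,1/2}$ domain near $x_0$. There, the boundary value $\psi$ of $u/\operatorname{dist}(\cdot,\partial\Omega)^s$ satisfies*

$$\psi=1\ \text{ at free points},\qquad \sigma(\psi-1)\ge0\ \text{ at contact points}.\tag{1.2}$$

In particular, singular points of the free boundary cannot accumulate on $\partial D$. The theorem rests on a uniform estimate for flat minimizers, that is, those with

$$D=\{x_n>\varphi(x')\}\ \text{ in }B_1,\qquad \|\varphi\|_{C^{1,\beta}(\mathbb R^{n-1})}+\|U-\mathcal U\|_{L^\infty(B_1^+)}\le\eta.\tag{1.3}$$

**Theorem 1.2.** *There are positive constants $\eta,\rho_0,C$, depending only on $n,s,\beta$, with the following property. If a minimizer satisfies (1.3), then $\Omega=\{x_n>h(x')\}$ in $B_{\rho_0}$, with $\|h\|_{C^{1,1/2}}\le C$.*

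The exponent is optimal even for a flat wall.

**Theorem 1.3.** *Let $n\ge2$, $s\in(0,1)$ and $\alpha>\frac12$. Each of the problems (I) and (II), with $D=\{x_n>0\}$, has a minimizer with a contact point near which $\partial\Omega$ is not $C^{1,\alpha}$.*

In the plane, our results cover the whole free boundary.

**Corollary 1.4.** *If $n=2$, then $\partial\Omega\cap B_1$ is locally a $C^{1,1/2}$ curve.*

**Remark 1.5.** For $n=2$ and $s=\frac12$, problem (II) is the scalar Griffith model, in the variational form of [FM98], for a crack in a three-dimensional body that grows from $D$ within a prescribed plane. The function $\psi$ is the stress intensity factor. Thus the new crack front is $C^{1,1/2}$, it leaves the old one tangentially, and Griffith's criterion (1.2) holds at each of its points.

### 1.3. Ideas of the proofs

Near a branch point, we first show that $U$ is close to the same half-space solution at all small scales and around all nearby boundary points. This allows us to define a Lipschitz function $w$ by

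$$U\big(x',\,t+w(x',t,y),\,y\big)=\mathcal U(t,y).$$

Up to sign and normalization, $w$ is the domain variation of De Silva and Roquejoffre [DR12]. In terms of $w$, and up to a null Lagrangian, the functional $J$ is exactly

$$\int y^a\,\mathcal U_t^2\,\frac{|\nabla w|^2}{1+w_t}.\tag{1.4}$$

The constraint becomes $\sigma(w-\varphi)\ge0$ on the edge $\{t=y=0\}$.

The edge has codimension two. However, in polar coordinates $(r,\theta)$ around it, the weight in (1.4) is a function of $\theta$ divided by $r$, and so it cancels the Jacobian. As a result, the $\theta$-average of $w$ solves the *classical* Signorini problem in the variables $(x',r)$, up to quadratic errors, whatever the value of $s$. The remaining part of $w$ decays faster at the edge. This is why the exponent does not depend on $s$.

Several ingredients come from earlier work.

- The overall scheme is that of [CLS19]: discard the contact points with slope different from one, prove almost optimal regularity, and conclude with a monotonicity formula.
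- Hodograph transforms are used for the local constrained problem in [DSV21, FSV24], and with a degenerate weight in [CT25].
- Fernández-Real and Ros-Oton [FR24] showed that the second variation of (1.1) has order one on $\partial\Omega$ for all $s$. They wrote variations as a bounded function times a derivative of the solution, which gives a weighted Dirichlet integral without free boundary terms. The quadratic part of (1.4) is of this form.
- Our monotonicity formula is the Weiss-type formula of [GP09], derived by comparison as in [JP21].

### 1.4. Structure of the paper

Section 2 collects the linear theory and the basic estimates for minimizers. Section 3 proves flatness at all scales. Section 4 introduces the hodograph transform and the two linear problems that it produces. We obtain $C^{1,\gamma}$ regularity for $\gamma<\frac12$ in Section 5, and prove Theorems 1.1 and 1.2 and Corollary 1.4 in Section 6. Section 7 proves Theorem 1.3.

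## 2. Preliminaries

We write $L_aV=\operatorname{div}(y^a\nabla V)$ and $V_{z,\rho}(X)=\rho^{-s}V(z+\rho X)$. Test functions are Lipschitz and compactly supported, but need not vanish on $\{y=0\}$.

### 2.1. The half-space solution

Let $(t,y)=r(\cos\theta,\sin\theta)$ with $\theta\in(0,\pi)$, and let $\Gamma=\{r=0\}\simeq\mathbb R^{n-1}$. Then

$$\mathcal U=r^s\cos^{2s}\tfrac\theta2,\qquad \mathcal U_t=\frac{s\,\mathcal U}{r},\qquad \mathcal U_y=\mathcal U_t\tan\tfrac\theta2 .\tag{2.1}$$

It follows that

$$Z:=y^a\big(|\nabla\mathcal U|^2e_n-2\,\mathcal U_t\nabla\mathcal U\big)=-y^a|\nabla\mathcal U|^2\,\nabla r.$$

The function $ry^a|\nabla\mathcal U|^2$ depends only on $\theta$, and its integral over $(0,\pi)$ is $\Lambda$. Hence, for every test function $\zeta$,

$$\int Z\cdot\nabla\zeta=\Lambda\int_\Gamma\zeta .\tag{2.2}$$

### 2.2. Linear theory

Let $\mathcal O\subset\mathbb R^n$ be open. A function is a *solution over $\mathcal O$* if its even reflection solves $L_aV=0$ weakly away from $\mathcal O^c\times\{0\}$. Subsolutions and supersolutions over $\mathcal O$ are defined in the same way.

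We use the Harnack inequality and the boundary Harnack principle for $L_a$; see [DSS14, Section 2]. The latter says that two positive solutions over a Lipschitz domain $\mathcal O$, vanishing on $\mathcal O^c\times\{0\}$, are comparable in a smaller half-ball once they are normalized at an interior point.

**Lemma 2.1.** *For $\|g\|_{C^{1,\beta}}$ small, there is a positive solution $H_g$ over $\mathcal O_g=\{x_n>g(x')\}$ in $B_3^+$, vanishing on $B_3\setminus\mathcal O_g$, with the following properties. Here $z\in\partial\mathcal O_g\cap B_1$, and $\nu$ is the inner normal at $z$.*

*(a) As $\rho\to0$, $(H_g)_{z,\rho}\to\psi_g(z)\,\mathcal U(x\cdot\nu,y)$ locally uniformly, and uniformly in $z$ and $g$. As $g\to0$ in $C^{1,\beta}$, we have $H_g\to\mathcal U$ and $\psi_g\to1$ uniformly.*

*(b) Let $\rho\le1$. If $W\ge0$ is a subsolution over $\mathcal O_g$ in $B^+_\rho(z)$ that vanishes on $B_\rho(z)\setminus\mathcal O_g$, then $W\le C\rho^{-s}(\sup W)H_g$ in $B^+_{\rho/2}(z)$.*

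*(c) Let $\rho\le1$. If $W\ge0$ is a supersolution over $\mathcal O_g$ in $B^+_\rho(z)$, with $L_aW=0$ for $y>0$, then $W\ge c\rho^{-s}W(z,\rho/2)H_g$ in $B^+_{\rho/2}(z)$.*

*Proof.* Let $h_g$ be $s$-harmonic in $\mathcal O_g\cap B_4$, zero in $B_4\setminus\mathcal O_g$, and equal to $(x_n)_+^s$ outside $B_4$. Let $H_g$ be its Poisson extension. By comparison, $h_g$ lies between the functions $(x_n\pm\|g\|_\infty)_+^s$.

By [RS17], the quotient $h_g/\operatorname{dist}(\cdot,\partial\mathcal O_g)^s$ is bounded in a Hölder space on $\overline{\mathcal O_g}\cap B_3$, uniformly in $g$. Thus it tends to $1$ uniformly as $g\to0$. This proves (a) for the traces. Since $h_g(x)\le C|x-z|^s$, the Poisson formula gives (a) for $H_g$.

In particular $H_g(z,\rho/2)\asymp\rho^s$. For (b) and (c), compare $W$ with the solution over $\mathcal O_g$ that vanishes on $\mathcal O_g^c\times\{0\}$ and equals $W$ on the half-sphere of radius $3\rho/4$. Then apply the Harnack and boundary Harnack inequalities. ∎

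### 2.3. Basic properties of minimizers

Minimizers of $J$ without constraint are $C^s$, and satisfy $\sup_{B_\rho(x)}u\ge c\rho^s$ for $x\in\overline{\{u>0\}}$. The constant depends on a bound for the scaled energy; see [CRS10] and [EKPSS21, Theorem 2.3]. The constrained case reduces to this one.

**Lemma 2.2.** *Let $U$ be a minimizer, with $D=\mathcal O_\varphi$ and $\|\varphi\|_{C^{1,\beta}}$ small. Then $U$ is a subsolution over $B_1$ and a solution over $\Omega$. Moreover, the following hold locally, with constants that also depend on a bound for $U$.*

*(i) $\int_{B_\rho^+(x)}y^a|\nabla U|^2\le C\rho^n$ and $[U]_{C^s}\le C$.*

*(ii) $\sup_{B_\rho^+(x)}U\ge c\rho^s$ for $x\in\overline\Omega$. In (II) we assume here that $B_\rho(x)\cap D=\emptyset$.*

*(iii) If rescalings $U_k$ of uniformly bounded minimizers of this kind converge to $A\,\mathcal U$ with $A>0$, then their traces vanish on each compact subset of $\{x_n<0\}$ for large $k$. Hence $\partial\Omega_k\to\{x_n=0\}$ locally in the Hausdorff sense.*

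*Proof.* The competitors $(U-\varepsilon\zeta)_+$, $\zeta\ge0$, show that $U$ is a subsolution.

(i) Replacing $U$ in $B_\rho^+(x)$ by the solution over $B_\rho(x)$ is admissible in (II), and also in (I) if $B_\rho(x)\subset D$. The difference then has energy at most $\Lambda|B_\rho|$. Even solutions have locally bounded gradient, so the energy $e(\rho)$ of $U$ in $B_\rho^+(x)$ satisfies

$$e(\tau\rho)\le C\tau^{n+1+a}e(\rho)+C\rho^n.$$

Since $1+a>0$, the bound $e(\rho)\le C\rho^n$ propagates to smaller scales.

In (I), comparison with a solution over $D$ gives $U\le C\operatorname{dist}(X,D^c\times\{0\})^s$. Caccioppoli's inequality then gives $e(\rho)\le C\rho^n$ for $\rho\ge\operatorname{dist}(x,D^c)$, and the previous argument covers smaller radii. The $C^s$ bound follows from the weighted Poincaré inequality and interior estimates in $\{y>0\}$. In particular $\Omega$ is open, and $U$ is a solution over it.

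(ii) In (II), $U$ is an unconstrained minimizer in $B_\rho^+(x)$. In (I), let $V$ be an unconstrained minimizer in $B_\rho^+(x)$ with the boundary values of $U$. The function $\min(U,V)$ is admissible, and

$$J(\min(U,V))+J(\max(U,V))=J(U)+J(V).$$

So $\max(U,V)$ is an unconstrained minimizer too. It is nondegenerate at $x$, and it is bounded by $\sup_{B^+_\rho(x)}U$.

(iii) This follows from (ii), provided that in (II) the sets $D_k$ eventually avoid each compact subset of $\{x_n<0\}$. If they did not, infinitely many of them would contain a fixed ball $B\subset\{x_n<0\}$. Then $\mathcal U$ would be a solution over $B$, which is false. ∎

Near a free point, $U$ is an unconstrained minimizer. Hence, in any half-ball without contact points, it is a viscosity solution in the sense of [DSS14]; see [EKPSS21, proof of Theorem 2.4]. Iterating the improvement of flatness in [DSS14, Theorem 5.1] gives the following.

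**Theorem 2.3** ([DSS14]). *Assume that $0\in\partial\Omega$ and that $B_1$ contains no contact point. If $\mathcal U(x_n-\varepsilon,y)\le U\le\mathcal U(x_n+\varepsilon,y)$ in $B_1^+$, with $\varepsilon\le\bar\varepsilon(n,s)$, then for all $\rho\le1$*

$$\mathcal U(x_n-C\varepsilon\rho,y)\le U\le\mathcal U(x_n+C\varepsilon\rho,y)\quad\text{in }B_\rho^+ .$$

## 3. Flatness at all scales

For $y>0$, define $T$ by $U(X)=\mathcal U(T(X),y)$. Explicitly,

$$T=U^{1/s}-\tfrac14\,y^2\,U^{-1/s}.\tag{3.1}$$

The goal of this section is the next result.

**Proposition 3.1.** *For each $\delta>0$ there is $\eta>0$ such that every minimizer satisfying (1.3) also satisfies*

$$|T-x_n|+|\nabla T-e_n|+\operatorname{dist}(X,\partial\Omega)\,|D^2T|\le\delta\quad\text{in }B_{1/2}^+ .$$

We begin with blow-ups at points where $\Omega$ is touched from one side. Let $z\in\partial\Omega\cap\partial\mathcal O_g$, and set

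$$M(\rho)=\sup_{B_\rho^+(z)}\frac U{H_g}\ \ \text{ if }\Omega\subset\mathcal O_g\text{ near }z,\qquad M(\rho)=\inf_{B_\rho^+(z)}\frac U{H_g}\ \ \text{ if }\mathcal O_g\subset\Omega\text{ near }z.$$

For small $\rho$, the function $M$ is monotone, and it is bounded by Lemmas 2.1(b) and 2.2(i). Lemma 2.1(c) applies to $W=|U-M(\rho)H_g|$ and gives

$$W(z,\rho/2)\le C\rho^s\,|M(\rho)-M(0^+)|.$$

Combining this with Harnack's inequality in $\{y>0\}$ and the $C^s$ bound, we obtain the following for any sequence of such configurations with uniform bounds and $\rho_k\to0$:

$$\begin{gathered}\text{if }M_k(0^+)\to M_*\text{ and }M_k(R\rho_k)\to M_*\text{ for every }R,\\ \text{then }(U_k-M_*H_{g_k})_{z_k,\rho_k}\to0\text{ locally uniformly.}\end{gathered}\tag{3.2}$$

**Lemma 3.2.** *Let $z$ be a contact point, or a free point at which a $C^{1,\beta}$ domain touches $\Omega$ from inside or from outside. Let $\nu$ be the inner normal at $z$ of $D$, or of the touching domain. Then $U_{z,\rho}\to\psi(z)\,\mathcal U(x\cdot\nu,y)$ as $\rho\to0$, where $\psi(z)>0$ satisfies (1.2).*

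*Proof.* Rotate and rescale so that $\nu=e_n$ and the touching domain is some $\mathcal O_g$; at a contact point we take $\mathcal O_g=D$. By (3.2), the rescalings converge to $A\,\mathcal U$, where $A=M(0^+)\psi_g(z)$. We have $A>0$ by Lemma 2.2(ii) if $\Omega\subset\mathcal O_g$, and by Lemma 2.1(c) otherwise.

The convergence is strong in $H^1_{\rm loc}(y^a)$, because $\int y^a|\nabla U|^2\zeta=-\int y^aU\nabla U\cdot\nabla\zeta$ for all test functions $\zeta$. The characteristic functions of the positivity sets converge by Lemma 2.2(iii).

Now push $U$ forward by $X\mapsto X+\varepsilon\zeta(X)e_n$, with $\varepsilon>0$ and $\zeta$ supported near $z$. This is admissible for every $\zeta$ if $z$ is free, and for $\sigma\zeta\ge0$ if $z$ is a contact point. For such $\zeta$,

$$\int y^a\big(|\nabla U|^2\zeta_n-2U_n\nabla U\cdot\nabla\zeta\big)+\Lambda\int_\Omega\zeta_n\ge0 .$$

Passing to the blow-up and using (2.2), we get $(A^2-1)\int_\Gamma\zeta\ge0$. This is (1.2). ∎

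**Lemma 3.3.** *If $x_0$ is a contact point with $\psi(x_0)\ne1$, then $\Omega=D$ near $x_0$.*

*Proof.* Let $A=\psi(x_0)$, so that $\sigma(A-1)>0$. It suffices to show that $x_0$ is not a branch point. Indeed, then $\partial\Omega\subset\partial D$ near $x_0$, and the blow-up identifies $\Omega$ with $D$.

Suppose that it is one. Then there are rescalings $U_k\to A\,\mathcal U$, with $\varphi_k\to0$ in $C^{1,\beta}$, and free points $p_k\to0$. By Lemma 2.2(iii), we have $0\le\sigma(x_n-\varphi_k)\le\varepsilon_k$ on $\partial\Omega_k\cap\overline{B_1}$, with $\varepsilon_k\to0$.

Let $q_k$ maximize $\sigma(x_n-\varphi_k)-16\varepsilon_k|x'-p_k'|^2$ on this set, and let $c_k$ be the maximum. Then $c_k>0$, so $q_k$ is a free point and $|q_k'-p_k'|\le\frac14$. Define

$$g_k=\varphi_k+\sigma\big(c_k+16\varepsilon_k|x'-p_k'|^2\big),$$

cut off far from the origin, so that $g_k\to0$ in $C^{1,\beta}$. In $B_1$, the domain $\mathcal O_{g_k}$ touches $\Omega_k$ at $q_k$, from inside in (I) and from outside in (II).

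The function $\big(\sigma(AH_{g_k}-U_k)\big)_+$ satisfies the assumptions of Lemma 2.1(b), and tends to zero uniformly. Hence it is at most $o(1)H_{g_k}$ near $q_k$. This gives $\sigma(\psi(q_k)-A)\ge-o(1)$, which contradicts $\psi(q_k)=1$. ∎

*Proof of Proposition 3.1.* Let $U_k$ satisfy (1.3) with $\eta_k\to0$. We claim that

$$(U_k)_{z_k,\rho_k}\to\mathcal U\quad\text{whenever }z_k\in\partial\Omega_k\cap B_{5/8}\text{ and }\rho_k\to0.\tag{3.3}$$

**Step 1.** Suppose that the $z_k$ are contact points; here we allow $z_k\in B_{3/4}$. Lemma 2.1(b), applied to $(\sigma(U_k-H_{\varphi_k}))_+$, gives $\sigma(M_k(\rho)-1)\le o(1)$ for all $\rho\le\frac1{16}$.

On the other hand, $M_k(0^+)=\psi(z_k)/\psi_{\varphi_k}(z_k)$, so Lemma 3.2 gives $\sigma(M_k(0^+)-1)\ge-o(1)$. Since $\sigma M_k$ is nondecreasing, $M_k\to1$ uniformly on $(0,\frac1{16}]$. Now (3.2) yields (3.3).

**Step 2.** Suppose that the $z_k$ are free. Let $R_k$ be the minimum of $\frac18$ and the distance from $z_k$ to the contact set. We may pass to subsequences.

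If $R_k\le C\rho_k$, apply Step 1 at the nearest contact point. By Lemma 2.2(iii), the rescaled points $z_k$ approach $\{x_n=0\}$, and (3.3) follows.

Assume now that $\rho_k/R_k\to0$. We have $(U_k)_{z_k,R_k}\to\mathcal U$ in $B_1^+$: this follows from the previous case if $R_k\to0$, and from (1.3) otherwise. In $B_{3/4}$, the rescaled free boundaries lie in strips $\{|x_n|\le\varepsilon_k\}$ with $\varepsilon_k\to0$. Lemma 2.1(b), for the half-spaces $\{x_n>\pm\varepsilon_k\}$, gives

$$(1-o(1))\,\mathcal U(x_n-\varepsilon_k,y)\le(U_k)_{z_k,R_k}\le(1+o(1))\,\mathcal U(x_n+\varepsilon_k,y)\quad\text{in }B_{1/4}^+ .$$

Since $\partial_t\log\mathcal U=s/r$, the factors $1\pm o(1)$ can be absorbed by enlarging $\varepsilon_k$. There are no contact points in this half-ball, so Theorem 2.3 gives (3.3).

**Step 3.** Suppose that $V_k\to\mathcal U$, where $V_k$ is either $U_k$ or one of the rescalings in (3.3). We show that the associated functions $T_k$ converge to $x_n$ in $C^2$, locally away from $\Gamma$ and up to $\{y=0\}$.

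Near points with $y>0$, or with $y=0$ and $x_n>0$, the functions $V_k$ are positive solutions and converge smoothly. Near points with $y=0$ and $x_n<0$, they vanish on $\{y=0\}$ for large $k$. Then $\tilde V_k=V_k/y^{2s}$ is an even solution for the weight $y^{1+2s}$, and it converges smoothly to a positive limit; see [STV21] for these regularity facts. By (3.1), $T_k=y^2\tilde V_k^{1/s}-\frac14\tilde V_k^{-1/s}$ there, and the convergence follows.

Finally, let $X_k\in B^+_{1/2}$ be arbitrary. Let $z_k$ be a nearest point of $\partial\Omega_k$, and $\rho_k=|X_k-z_k|$. Apply the above to $(U_k)_{z_k,\rho_k}$ if $\rho_k\to0$, and to $U_k$ otherwise. The derivative terms in the proposition tend to zero at $X_k$, and hence uniformly in $B^+_{1/2}$. Then so does $T_k-x_n$. ∎

## 4. The hodograph transform

By Proposition 3.1, the map $X\mapsto(x',T(X),y)$ is bi-Lipschitz. We write its inverse as

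$$Y=(x',t,y)\mapsto(x',t+w(Y),y).$$

Since $u=T_+^s$, we have $\Omega=\{x_n>h(x')\}$, where $h=w|_\Gamma$.

For $z\in\Gamma$, let $Q_\rho(z)=\{|Y-z|<\rho,\ y>0\}$. After a fixed rescaling, and with $\delta$ as small as we wish, we may assume

$$|\nabla w|+r|D^2w|\le\delta\ \text{ in }Q_1,\qquad K:=[\nabla\varphi]_{C^\beta}\le\delta.\tag{H}$$

By (2.1), there is a constant $c_s$ such that

$$d\mu:=c_s\,y^a\,\mathcal U_t^2\,dY=dx'\,dr\,dm(\theta),$$

where $m$ is the probability measure proportional to $\sin^{1-2s}\theta\,\cos^{4s}\frac\theta2\,d\theta$. We denote by $\|f\|_{z,\rho}$ the quadratic mean of $f$ on $Q_\rho(z)$ with respect to $\mu$, and omit $z$ when it is clear. Finally, for $\xi\in\mathbb R^{n+1}$ near zero, let

$$F(\xi)=\frac{|\xi|^2}{1+\xi_t},\qquad \mathcal A=\tfrac12\nabla F,\qquad\text{so that}\quad\mathcal A(0)=0,\quad D\mathcal A(\xi)=\mathrm{Id}+O(|\xi|).$$

**Proposition 4.1.** *If $\zeta$ is a test function in $Q_1$ with $\sigma(h+\zeta-\varphi)\ge0$ on $\Gamma$, then*

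$$\int\mathcal A(\nabla w)\cdot\nabla\zeta\,d\mu\ge0.\tag{4.1}$$

*Proof.* Differentiating $U(x',t+w,y)=\mathcal U(t,y)$ gives

$$U_n=\frac{\mathcal U_t}{1+w_t},\qquad\nabla'U=-U_n\nabla'w,\qquad U_y=\mathcal U_y-U_nw_y .$$

We have $dX=(1+w_t)\,dY$ and $\frac1{1+w_t}=1-w_t+\frac{w_t^2}{1+w_t}$. Therefore

$$y^a|\nabla U|^2\,dX=\Big(y^a|\nabla\mathcal U|^2+Z\cdot\nabla w+y^a\,\mathcal U_t^2F(\nabla w)\Big)dY.$$

For small $\varepsilon>0$, the function $w+\varepsilon\zeta$ defines an admissible competitor, for which the same identity holds. The term with $Z$ changes by $\varepsilon\Lambda\int_\Gamma\zeta$, by (2.2). The measure term of $J$ changes by the opposite amount. So $\int F(\nabla w+\varepsilon\nabla\zeta)\,d\mu\ge\int F(\nabla w)\,d\mu$, and (4.1) follows. ∎

### 4.1. Half-space solutions

For small $P=(\ell,b)\in\mathbb R^{n-1}\times\mathbb R$, let $\nu=(-\ell,1)/\sqrt{1+|\ell|^2}$ and $A=e^{-sb}$. By (3.1), the transform of $A\,\mathcal U(x\cdot\nu,y)$ is

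$$w^P=\ell\cdot x'+\sqrt{1+|\ell|^2}\,(t\cosh b+r\sinh b)-t .$$

It satisfies

$$\big|\nabla\big(w^{P+q}-w^P-q\cdot(x',r)\big)\big|\le C(|P|+|q|)\,|q| .\tag{4.2}$$

The derivative of $J$ along $w^P+\varepsilon\zeta$ is an inner variation of $A\,\mathcal U(x\cdot\nu,y)$. By (2.2) it equals $(A^2-1)\Lambda\int_\Gamma\zeta$. Comparing with the previous proof, we find a constant $c_P$ such that, for all test functions,

$$\int\mathcal A(\nabla w^P)\cdot\nabla\zeta\,d\mu=c_P\int_\Gamma\zeta=-c_P\int\nabla r\cdot\nabla\zeta\,d\mu.\tag{4.3}$$

### 4.2. The two linear problems

We split functions as $v=\bar v+v^\perp$, where $\bar v(x',r)=\int v\,dm$. The two parts are orthogonal for the form $\int\nabla v_1\cdot\nabla v_2\,d\mu$ on each $Q_\rho(z)$. For a vector field $R$, we denote by $\bar R$ the $m$-average of its components in the directions $x'$ and $r$.

We regard $\bar v$ as a function on the half-ball $\mathcal B_\rho(z)\subset\{(x',r):r>0\}\subset\mathbb R^n$. On such functions, $\mu$ acts as Lebesgue measure.

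We say that $V\in H^1(\mathcal B_\rho)$ solves the *Signorini problem with force* $f$ if $V\ge0$ on $\{r=0\}$ and

$$\int_{\mathcal B_\rho}(\nabla V+f)\cdot\nabla(\tilde V-V)\ge0\tag{4.4}$$

for every $\tilde V$ that is nonnegative on $\{r=0\}$ and equals $V$ on the half-sphere. When $f=0$, the theorem of Athanasopoulos and Caffarelli ([AC04]; see also [PSU12, Chapter 9]) states that

$$\|V\|_{C^{1,1/2}(\overline{\mathcal B}_{3/4})}\le C\|V\|_{L^2(\mathcal B_1)}.\tag{4.5}$$

**Lemma 4.2.** *Let $V$ solve the Signorini problem with force $f$ in $\mathcal B_\rho$. Let $p\in\mathbb R^n$ and $\tau\le\frac12$. Then there is $q$, with $|q|\le C(\|\nabla V-p\|_\rho+\|f\|_\rho)$, such that*

$$\|\nabla V-p-q\|_{\tau\rho}\le C\tau^{1/2}\|\nabla V-p\|_\rho+C\tau^{-n/2}\|f\|_\rho .$$

*If $V$ is continuous, and positive on $\{r=0\}$, then $\tau^{1/2}$ can be replaced by $\tau$.*

*Proof.* Take $\rho=1$. The solution $V^*$ with zero force and the same boundary values satisfies $\|\nabla(V-V^*)\|_1\le\|f\|_1$, as one sees by adding the two inequalities (4.4). For the last statement, use instead the solution of the Neumann problem. It remains to prove that, when $f=0$,

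$$\|\nabla V-p\|_{C^{1/2}(\overline{\mathcal B}_{1/2})}\le C\|\nabla V-p\|_1 .\tag{4.6}$$

First let $p=0$. Let $c$ be the mean of $V$, and $N=\|\nabla V\|_1$. The trace inequality gives $c\ge-CN$. The even reflection of $V$ is superharmonic, so $V\ge c-CN$ in $\mathcal B_{7/8}$. Hence either $|c|\le CN$ and (4.5) applies, or the even reflection is harmonic in the ball of radius $\frac78$. In both cases (4.6) holds, even on $\overline{\mathcal B}_{3/4}$.

This also proves (4.6) when $|p|\le C_0\|\nabla V-p\|_1$. In the opposite case we have $[\nabla V]_{C^{1/2}}\le C|p|$. If $C_0$ is large, interpolation gives $|\nabla V-p|\le|p|/4$ in $\mathcal B_{3/4}$. There are two possibilities on the flat part of $\partial\mathcal B_{3/4}$:

- If $|p'|\ge|p|/2$, then $\nabla'V$ does not vanish, and so $V>0$ there.
- If $|p_r|\ge|p|/2$, then $V_r$ does not vanish, and so $V=0$ there.

Either way, each $\partial_iV$ extends to an even or odd harmonic function. For an odd one we have $|p_i|\le C\|\partial_iV-p_i\|_1$, because it vanishes on $\{r=0\}$. Interior estimates now give (4.6). ∎

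**Lemma 4.3.** *Let $v$ be Lipschitz in $Q_\rho$, with $\bar v=0$. Assume that $\int(\nabla v+R)\cdot\nabla\zeta\,d\mu=0$ for all test functions with $\bar\zeta=0$. Then, for $\tau\le1$,*

$$\|\nabla v\|_{\tau\rho}\le\tau\|\nabla v\|_\rho+2\tau^{-n/2}\|R\|_\rho .$$

*Proof.* Replace $v$ by the minimizer of the Dirichlet integral among functions with zero average and the same boundary values. This changes $\nabla v$ by at most $\|R\|_\rho$. So we may assume that $R=0$, and we must show that $\varrho^{-n-2}I(\varrho)$ is nondecreasing, where

$$I(\varrho)=\int_{Q_\varrho}|\nabla v|^2d\mu,\qquad S(\varrho)=\int_{\partial Q_\varrho}v^2 .$$

Boundary integrals are taken over the half-sphere, with the weight of $\mu$.

In the variable $c=\cos\theta$, the measure $m$ is the Jacobi weight $(1-c)^{-s}(1+c)^s\,dc$, up to a constant. The corresponding eigenvalues are $j(j+1)$, $j\ge0$. Hence $\int v_\theta^2\,dm\ge2\int v^2\,dm$. Setting $N=(\int v^2dm)^{1/2}$ and integrating by parts, we get

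$$I(\varrho)\ge\int_{\mathcal B_\varrho}\Big(|\nabla N|^2+\frac{2N^2}{r^2}\Big)=\int_{\mathcal B_\varrho}\Big|\nabla N-\frac{2N}r\,e_r\Big|^2+\frac2\varrho S(\varrho)\ge\frac2\varrho S(\varrho).$$

For almost every $\varrho$ we have $I=\int_{\partial Q_\varrho}v\,\partial_\varrho v$. The Cauchy–Schwarz inequality then gives $\int_{\partial Q_\varrho}(\partial_\varrho v)^2\ge4S/\varrho^2$. Comparing $v$ with the $2$-homogeneous extension of its trace, we conclude that

$$I(\varrho)\le\frac\varrho{n+2}\int_{\partial Q_\varrho}\Big(|\nabla_{\rm tan}v|^2+\frac{4v^2}{\varrho^2}\Big)\le\frac\varrho{n+2}\,I'(\varrho).\qquad∎$$

## 5. Almost optimal regularity

Set $\vartheta=2/(n+6)$ and $E_0=\|\nabla w\|_{0,1}+K$.

**Proposition 5.1.** *Let $\gamma\in(0,\frac12)$, and assume (H) with $\delta$ small depending on $\gamma$. Then there is a map $P=(\ell,b)$ on $\Gamma\cap\overline Q_{1/2}$, with $\|P\|_{C^\gamma}\le CE_0$, such that for $|z|\le\frac14$ and $\rho\le\frac14$*

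$$\|\nabla(w-w^{P(z)})\|_{z,\rho}\le CE_0\rho^\gamma,\qquad\sup_{Q_\rho(z)}|\nabla(w-w^{P(z)})|\le C(E_0\rho^\gamma)^\vartheta .\tag{5.1}$$

*At these points $\nabla h=\ell$ and $\psi=e^{-sb}$, and $b=0$ at free points and at branch points.*

*If there are no contact points in $Q_1$, the same holds with $\gamma=\frac12$.*

*Proof.* **Step 1.** For $|z|\le\frac12$ and $\rho\le\frac12$, let

$$E(z,\rho)=\min_{|P|\le c_0}\|\nabla(w-w^P)\|_{z,\rho},$$

where $c_0$ is a small constant. Let $P=(\ell,b)$ attain the minimum, and set $v=w-w^P$. By (H) and (4.2), $|P|\le C\delta$. Therefore

$$\mathcal A(\nabla w)-\mathcal A(\nabla w^P)=\nabla v+R,\qquad|R|\le C\delta|\nabla v|.$$

By (4.1) and (4.3), every admissible $\zeta$ satisfies

$$\int(\nabla v-c_P\nabla r+R)\cdot\nabla\zeta\,d\mu\ge0.\tag{5.2}$$

A test function with $\bar\zeta=0$ vanishes on $\Gamma$, so it is admissible with both signs. Hence Lemma 4.3 applies to $v^\perp$.

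Test functions independent of $\theta$ show that

$$V=\sigma\,(\bar v-c_Pr+\ell\cdot x'-\varphi)$$

solves the Signorini problem with force $\sigma(\bar R+\nabla\varphi-\nabla\varphi(z))$. Here we use that constant vectors parallel to $\Gamma$ do not contribute to (4.4). Up to a constant vector, $\nabla V$ equals $\sigma\nabla\bar v+O(K\rho^\beta)$.

Lemmas 4.2 and 4.3 thus provide a vector $q$, with $|q|\le C(E(z,\rho)+K\rho^\beta)\le C\delta$, such that $v$ is well approximated by $q\cdot(x',r)$ in $Q_{\tau\rho}(z)$. Using $P+q$ as a competitor, together with (4.2), we obtain

$$E(z,\tau\rho)\le C\big(\tau^{1/2}+\tau^{-n/2}\delta\big)E(z,\rho)+C\tau^{-n/2}K\rho^\beta .$$

If there are no contact points, $\tau^{1/2}$ is replaced by $\tau$.

Choose $\tau$, and then $\delta$, so that the first coefficient is at most $\frac12\tau^\gamma$. Since $\gamma<\beta$, iteration gives $E(z,\rho)\le CE_0\rho^\gamma$. By (4.2), $\|\nabla(w^{P_1}-w^{P_2})\|_{z,\rho}\asymp|P_1-P_2|$. Campanato's argument then shows that the optimal parameters converge to some $P(z)$, that $\|P\|_{C^\gamma}\le CE_0$, and that the first bound in (5.1) holds for all $|z|\le\frac12$ and $\rho\le\frac12$.

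**Step 2.** Let $Y$ be at distance $\varrho$ from $\Gamma$, let $z_1$ be its projection onto $\Gamma$, and let $e=|\nabla(w-w^{P(z_1)})(Y)|$. Second derivatives are bounded by $C/\varrho$ near $Y$. So the same gradient has size at least $e/2$ within distance $ce\varrho$ of $Y$.

The density of $\mu$ is at least $c\sin^3\theta/r$, so this region has measure at least $ce^{n+4}\varrho^n$. Step 1 gives $e^{n+6}\le C(E_0\varrho^\gamma)^2$. Together with the Hölder continuity of $P$, this proves the second bound in (5.1).

That bound shows that the blow-up of $w$ at $z$ is $w^{P(z)}$. Hence $\nabla h=\ell$ and $\psi=e^{-sb}$. Free points at which a ball touches $\Omega$ from inside are dense among all free points. By Lemma 3.2 and continuity, $b=0$ on the closure of the set of free points. ∎

## 6. Optimal regularity

Fix $\gamma_0<\frac12$ with $\gamma_0(1+\vartheta)>\frac12$, and define $\lambda\in(0,\frac12)$ by

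$$\tfrac12+\lambda=\min\{\beta,\ \gamma_0(1+\vartheta)\}.$$

From now on, $\delta$ is so small that Proposition 5.1 holds for $\gamma_0$, and also for $\frac12$ in the absence of contact points.

**Proposition 6.1.** *Assume (H). If $0$ is a branch point and $\varphi(0)=|\nabla\varphi(0)|=0$, then $\|\nabla w\|_{0,\rho}\le C\rho^{1/2}$ for all $\rho\le1$.*

We need a monotonicity formula. For $V$ defined in a half-ball of $\mathbb R^n$, and for $\kappa>0$ and $\omega=n-2+2\kappa$, let

$$I(\rho)=\int_{\mathcal B_\rho}|\nabla V|^2,\qquad S(\rho)=\int_{\partial\mathcal B_\rho}V^2,\qquad\mathcal W_\kappa(\rho)=\frac{I(\rho)}{\rho^{\omega}}-\kappa\,\frac{S(\rho)}{\rho^{\omega+1}} .$$

As before, boundary integrals are taken over the half-sphere.

**Lemma 6.2.** *If $V$ is a Lipschitz solution of the Signorini problem with force $f$, then for almost every $\rho$*

$$\mathcal W_\kappa'(\rho)\ge-\omega\,\rho^{-\omega-1}\int_{\mathcal B_\rho}|f|^2 .$$

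*Proof.* By (4.4), every competitor satisfies $I(\rho)\le\int_{\mathcal B_\rho}|\nabla\tilde V|^2+\int_{\mathcal B_\rho}|f|^2$. Take for $\tilde V$ the $\kappa$-homogeneous extension of the trace of $V$. Then

$$I(\rho)\le\frac\rho\omega\int_{\partial\mathcal B_\rho}\Big(|\nabla_{\rm tan}V|^2+\frac{\kappa^2V^2}{\rho^2}\Big)+\int_{\mathcal B_\rho}|f|^2 .$$

Inserting this into the derivative of $\mathcal W_\kappa$ gives

$$\mathcal W_\kappa'\ge\rho^{-\omega}\int_{\partial\mathcal B_\rho}\Big(\partial_\rho V-\frac{\kappa V}\rho\Big)^2-\omega\rho^{-\omega-1}\int_{\mathcal B_\rho}|f|^2.\qquad∎$$

*Proof of Proposition 6.1.* It suffices to consider $\rho\le\frac18$. All the estimates below are for radii at most $\frac14$.

**Step 1.** The function $h-\varphi$ has an extremum at $0$, so $\ell(0)=0$. Also $b(0)=0$, because $0$ is a branch point. Thus $P(0)=0$.

Write $\mathcal A(\nabla w)=\nabla w+R$, where $|R|\le C|\nabla w|^2$. By (5.1),

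$$\|R\|_\rho\le CE_0^{1+\vartheta}\rho^{1/2+\lambda}.\tag{6.1}$$

Since $\frac12+\lambda<1$, iterating Lemma 4.3 gives $\|\nabla w^\perp\|_\rho\le C\rho^{1/2+\lambda}$.

The function $V=\sigma(\bar w-\varphi)$ solves the Signorini problem with force $f=\sigma(\bar R+\nabla\varphi)$, and $\|f\|_\rho\le C\rho^{1/2+\lambda}$. Both $V$ and $\nabla V$ tend to zero at the origin. Iterating Lemma 4.2, and using the Poincaré and trace inequalities, we obtain for *every* $\gamma<\frac12$

$$\|\nabla V\|_\rho\le C_\gamma\rho^\gamma,\qquad\|V\|_\rho\le C_\gamma\rho^{1+\gamma},\qquad S(\rho)\le C_\gamma\rho^{n+1+2\gamma}.\tag{6.2}$$

**Step 2.** By (6.2), $\mathcal W_\kappa(0^+)=0$ for each $\kappa<\frac32$. Lemma 6.2 then gives $\mathcal W_\kappa(\rho)\ge-C\rho^{2\lambda}$, with $C$ independent of $\kappa$. Letting $\kappa\uparrow\frac32$, we get

$$\mathcal W_{3/2}(\rho)\ge-C\rho^{2\lambda}.\tag{6.3}$$

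**Step 3.** The functions $V(1\pm\zeta)$ with $|\zeta|\le1$ are competitors in (4.4). Hence, for almost every $\rho$,

$$\int_{\partial\mathcal B_\rho}V\,\partial_\rho V\ge I(\rho)-\int_{\mathcal B_\rho}|f||\nabla V|-\int_{\partial\mathcal B_\rho}|f||V| .$$

Consequently,

$$\frac d{d\rho}\frac{S(\rho)}{\rho^{n+2}}\ge\frac2\rho\,\mathcal W_{3/2}(\rho)-\frac2{\rho^{n+2}}\Big(\int_{\mathcal B_\rho}|f||\nabla V|+\int_{\partial\mathcal B_\rho}|f||V|\Big).$$

Use (6.3), and (6.2) with $\gamma=\frac12-\frac\lambda2$. Over a dyadic interval $(\rho/2,\rho)$, the negative part of the right-hand side has integral at most $C\rho^{\lambda/2}$. Summing over these intervals up to radius $\frac14$ gives $S(\rho)\le C\rho^{n+2}$. Therefore $\|V\|_\rho\le C\rho^{3/2}$.

The same competitors give Caccioppoli's inequality, so

$$\|\nabla V\|_\rho\le C\big(\rho^{-1}\|V\|_{2\rho}+\|f\|_{2\rho}\big)\le C\rho^{1/2}.$$

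Since $w=\sigma V+\varphi+w^\perp$, the result follows. ∎

*Proof of Theorem 1.2.* By Propositions 3.1 and 5.1, $\partial\Omega$ is a $C^1$ graph with small slope in a fixed neighborhood of the origin. Let $\nu$ be its inner normal. At contact points $\nu$ is the normal of $D$, which is $C^\beta$.

Let $x$ be a free point near the origin. Let $d(x)$ be the minimum of a small constant $d_0$ and the distance from $x$ to the set of branch points. The ball $B_{d(x)/2}(x)$ contains no contact point. Otherwise, the first contact point on a path in $\partial\Omega$ from $x$ would be a branch point closer than $d(x)$.

If $d(x)<d_0$, let $z$ be a nearest branch point. Move $z$ to the origin and rotate so that $\nu(z)=e_n$. The definition of $T$ does not involve the coordinates, and the rotation is small. So, if $\eta$ is small, (H) holds in the new coordinates at a fixed scale. Proposition 6.1 gives

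$$\|\nabla w\|_{x,\,d(x)/4}\le C\,d(x)^{1/2}.$$

If $d(x)=d_0$, this bound is trivial in the original coordinates.

Now apply the last part of Proposition 5.1, rescaled to $Q_{d(x)/4}(x)$. There $E_0\le Cd(x)^{1/2}$, and we get

$$|\nu(x)-\nu(\tilde x)|\le C|x-\tilde x|^{1/2}\quad\text{for }\tilde x\in\partial\Omega\cap B_{d(x)/16}(x).$$

When $d(x)<d_0$, we also get $|\nu(x)-\nu(z)|\le Cd(x)^{1/2}$.

Finally, let $x_1,x_2\in\partial\Omega$ with $|x_1-x_2|<d_0/16$, and set $d=0$ at contact points. If $|x_1-x_2|<d(x_i)/16$ for some $i$, use the first estimate. Otherwise, use the second to pass to contact points within distance $16|x_1-x_2|$ of $x_1$ and $x_2$. In both cases $|\nu(x_1)-\nu(x_2)|\le C|x_1-x_2|^{1/2}$. ∎

*Proof of Theorem 1.1.* If $\psi(x_0)\ne1$, then $\Omega=D$ near $x_0$ by Lemma 3.3. If $\psi(x_0)=1$, then by Lemma 3.2 a rotation and rescaling of $U$ at $x_0$ satisfies (1.3), and Theorem 1.2 applies. Conditions (1.2) follow from Lemma 3.2 and Proposition 5.1. ∎

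*Proof of Corollary 1.4.* Contact points are covered by Theorem 1.1. When $n=2$, the blow-ups at a free point are half-space solutions [EKPSS21]. Steps 2 and 3 in the proof of Proposition 3.1, and the last part of Proposition 5.1, do not use the obstacle. They give $C^{1,1/2}$ regularity near such a point. ∎

## 7. The exponent is sharp

We construct minimizers that linearize to an explicit solution of the Signorini problem.

*Proof of Theorem 1.3.* Adding dummy variables preserves minimality, by slicing. So we take $n=2$.

**Step 1.** In the upper half-plane, define $\Phi$ by

$$\Phi'(\xi)=-\sin(\xi/2)\sqrt{\cos\xi},\qquad\Phi(\pi/2)=0,$$

with the branch of the root that is positive on $(-\frac\pi2,\frac\pi2)$. Set $v_0(x_1,r)=\operatorname{Re}\Phi(x_1+ir)$. This function is harmonic and $2\pi$-periodic in $x_1$. On $\{r=0\}$ it satisfies

$$v_0>0,\ \ \partial_rv_0=0\ \text{ on }(-\tfrac\pi2,\tfrac\pi2),\qquad v_0=0,\ \ \partial_rv_0=-\sin\tfrac{x_1}2\sqrt{|\cos x_1|}<0\ \text{ on }(\tfrac\pi2,\tfrac{3\pi}2).$$

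So $v_0$ solves the Signorini problem with zero force. At $z_0=(\frac\pi2,0)$ it is asymptotic to a positive multiple of $\operatorname{Re}(\frac\pi2-\xi)^{3/2}$.

Let $(c_-,c_+)=(0,\frac12)$ if $\sigma=1$, and $(c_-,c_+)=(-\frac12,0)$ if $\sigma=-1$. We work in the half-cylinder $\{x_2^2+y^2<1,\ y>0\}$, with $x_1\in\mathbb R/2\pi\mathbb Z$. Let $U_\varepsilon\ge0$ minimize

$$\int y^a|\nabla U|^2+\Lambda\,\big|\{u>0\}\cup\{x_2>c_+\}\big|$$

subject to $u=0$ on $\{x_2\le c_-\}$, and to

$$U=\big(1-\sigma\varepsilon s\,v_0(x_1,1)\big)\,\mathcal U\quad\text{on }\{x_2^2+y^2=1\}.$$

It exists by the direct method. Locally, it is a minimizer of (I) with $D=\{x_2>c_-\}$, or of (II) with $D=\{x_2>c_+\}$.

**Step 2.** We claim that

$$\mathcal U(x_2-C\varepsilon,y)\le U_\varepsilon\le\mathcal U(x_2+C\varepsilon,y).\tag{7.1}$$

Let $c$ be the maximum of $x_2$ on $\partial\Omega$, and suppose that $c>C_0\varepsilon$ with $C_0$ large. Since $\partial_t\log\mathcal U=s/r$, we have $U_\varepsilon\ge(1+\varepsilon)\,\mathcal U(x_2-c,y)$ on the cylinder. By the maximum principle, the same holds inside. Hence $\psi\ge1+\varepsilon$ at a point where $x_2=c$. That point is either free or a contact point for (II), which contradicts Lemma 3.2.

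A symmetric argument with $(1-\varepsilon)\,\mathcal U$ bounds the minimum of $x_2$ on $\partial\Omega$. Thus $|x_2|\le C_0\varepsilon$ on $\partial\Omega$, and the maximum principle gives (7.1).

**Step 3.** In half-balls of radius $\frac12$ centered on $\Gamma$, the function $U_\varepsilon$ minimizes the problem with sign $\sigma$ and $D=\{x_2>0\}$. By (7.1) and Proposition 3.1, its transform $w_\varepsilon$ satisfies (H) at a fixed scale, with $K=0$ and $\delta\to0$ as $\varepsilon\to0$. Moreover $|w_\varepsilon|\le C\varepsilon$. Testing (4.1) with $-w_\varepsilon\zeta^2$ gives $E_0\le C\varepsilon$.

Hence $V_\varepsilon=\sigma\bar w_\varepsilon/\varepsilon$ is bounded in $H^1$ in a strip $\{r<r_0\}$, where it solves the Signorini problem with a force that tends to zero in $L^2$. Along a subsequence, it converges strongly in $H^1_{\rm loc}$ to a solution $V$ with zero force.

In $\{r_0/2<r<1\}$, the functions $\sigma(\mathcal U-U_\varepsilon)/\varepsilon$ are solutions over $\{x_2>0\}$, and they are bounded by $C\,\mathcal U_t$. They equal $v_0(x_1,1)\,\mathcal U_t$ on $\{r=1\}$. So a subsequence converges to $v\,\mathcal U_t$, where $v$ is bounded and solves $\operatorname{div}(y^a\mathcal U_t^2\nabla v)=0$ with zero flux through $\{y=0\}$.

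It follows that $\bar v$ is harmonic, takes the values $v_0(\cdot,1)$ on $\{r=1\}$, and agrees with $V$ where both are defined. By uniqueness for the periodic Signorini problem in the strip, $V=v_0$.

For small $\varepsilon$, each neighborhood of $z_0$ contains free points, since the trace of $v_0$ does not vanish identically there. It also contains contact points, since neither does the trace of $\partial_rv_0$. So there are branch points $z_\varepsilon\to z_0$.

**Step 4.** Suppose that $h_\varepsilon$ is $C^{1,\alpha}$ near $z_\varepsilon$ along a sequence $\varepsilon\to0$. We may assume that $\alpha\le\frac12+\lambda$. Fix $\kappa\in(\frac32,1+\alpha)$. By (6.1), the force of $V_\varepsilon$ satisfies

$$\|f_\varepsilon\|_{z_\varepsilon,\rho}\le C\varepsilon^\vartheta\rho^{1/2+\lambda}.$$

The function $V_\varepsilon$ solves $\operatorname{div}(\nabla V_\varepsilon+f_\varepsilon)=0$ in $\{r>0\}$, with $C^{1,\alpha}$ Dirichlet data. It vanishes at $z_\varepsilon$ together with its gradient. The pointwise Campanato estimate for the Dirichlet problem gives $\|\nabla V_\varepsilon\|_{z_\varepsilon,\rho}\le C_\varepsilon\rho^\alpha$. Hence $\mathcal W_\kappa(0^+)=0$ at $z_\varepsilon$.

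Since $\kappa<\frac32+\lambda$, Lemma 6.2 yields $\mathcal W_\kappa(\rho)\ge-C\varepsilon^{2\vartheta}$ for all $\rho$ below a fixed radius, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$, we obtain

$$\rho\int_{\mathcal B_\rho(z_0)}|\nabla v_0|^2\ge\kappa\int_{\partial\mathcal B_\rho(z_0)}v_0^2 .$$

This fails for small $\rho$, because $v_0$ is asymptotically homogeneous of degree $\frac32<\kappa$ at $z_0$. ∎
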